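# Sharp fiber theorems for prevalent continuous maps on arbitrary compact metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be a nonatomic measure on a compact metric space $K$. Balka, Darji and Elekes proved that if $K$ is non-exploding, then the prevalent $f\in C(K,\mathbb R^d)$ has fibers of dimension at least $\dim\mu$ over an open set of full occupation measure. We remove the hypothesis on $K$ and replace $\dim \mu$ by a bound that is optimal for every pair $(K,\mu)$. This follows from an exact dichotomy for Hausdorff and packing measures with arbitrary continuous gauges. We also characterize the spaces on which the prevalent map has a fiber of full dimension. These results settle three problems of Balka, Darji and Elekes.

## 1. Introduction

Throughout, $(K,\rho)$ is a compact metric space, $d\ge1$, and $\mu$ is a nonzero finite nonatomic Borel measure on $K$. The symbol $\dim$ stands for either Hausdorff dimension $\dim_H$ or packing dimension $\dim_P$.

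A subset of $C(K,\mathbb R^d)$ is *shy* if it lies in a Borel set all of whose translates are null for one Borel probability measure. Its complement is then *prevalent* [4]. The *occupation measure* of $f$ is $f_*\mu=\mu\circ f^{-1}$.

### 1.1. Previous results

Put
$$\dim\mu=\inf\{\dim B: B\subset K\text{ Borel},\ \mu(B)>0\}.$$
The space $K$ is *non-exploding* if every ball of radius $r$ can be covered by $r^{-o(1)}$ balls of radius $r/2$, as $r\to0$. The Main Theorem of Balka, Darji and Elekes is as follows.

**Theorem** ([3, Theorem 4.14]). *If $K$ is non-exploding, then for the prevalent $f\in C(K,\mathbb R^d)$ there is an open set $U_f$ of full $f_*\mu$-measure such that $\dim f^{-1}(y)\ge\dim\mu$ for all $y\in U_f$.*

To my knowledge this is still the best result of its kind. The closest related results are these.

* For arbitrary uncountable $K$ and each $s<\dim_HK$, the prevalent map has a nonempty open set of fibers of Hausdorff dimension at least $s$ [3, Theorem 4.18]. The same argument gives the packing analogue if one uses the later theorem of Malý and Zindulka on ultrametric subsets [8, Theorem 3.1]. These results give neither the endpoint $s=\dim K$ nor full occupation measure.
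* Gauge versions are proved in [3, Section 8] for fibers when $K\subset\mathbb R$ has positive length, and for graphs when $K=[0,1]$.
* For uncountable $K$, the prevalent graph has dimension $\dim K+d$. See [3] for $\dim_H$ and Balka [2] for $\dim_P$.
* For Lebesgue measure on an interval, Galeati and Gubinelli [7] showed that the prevalent continuous path has a smooth occupation density.
* Anttila, Bárány and Käenmäki [1] studied level sets of prevalent functions in the Hölder spaces on $[0,1]$.

### 1.2. New results

Replace "Borel" by "open" in the definition of $\dim\mu$:
$$\Delta(\mu)=\inf\{\dim V: V\subset K\text{ open},\ \mu(V)>0\}\ \ge\ \dim\mu .$$
For $A\subset K$ and $x\in A$, let $\dim(A,x)=\lim_{r\to0}\dim(A\cap B(x,r))$.

**Theorem A.** *Let $K$ be any compact metric space. The prevalent $f\in C(K,\mathbb R^d)$ has the following properties.*

(a) *$f_*\mu$ has a $C^\infty$ density $p_f$. Hence $U_f:=\{p_f>0\}$ is open and has full $f_*\mu$-measure.*

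(b) *$\dim f^{-1}(y)\ge\Delta(\mu)$ for every $y\in U_f$.*

(c) *$\dim\big(f^{-1}(f(x)),x\big)=\dim(K,x)$ for $\mu$-almost every $x$.*

*The bound in* (b) *is optimal for every $(K,\mu)$: if $s>\Delta(\mu)$, then for a nonempty open set of maps $f$, all fibers over some set of positive $f_*\mu$-measure have dimension less than $s$.*

In particular, the non-exploding hypothesis can be omitted, as asked in [3, Problem 9.3]. The bound is also an improvement in Euclidean space. For $K=[0,1]^m$, all fibers over $U_f$ have dimension $m$, even if $\dim\mu=0$.

A *gauge* is a continuous nondecreasing function $\varphi:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. No doubling condition is imposed. Let $\mathcal M$ be either the Hausdorff measure $\mathcal H^\varphi$ or the packing measure $\mathcal P^\varphi$.

**Theorem B.** *The following are equivalent.*

(i) *No open set $V\subset K$ with $\mu(V)>0$ is $\sigma$-finite for $\mathcal M$.*

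(ii) *For the prevalent $f$, no fiber $f^{-1}(y)$ with $y\in U_f$ is $\sigma$-finite for $\mathcal M$.*

(iii) *For the prevalent $f$, we have $\mathcal M(f^{-1}(y))>0$ for $f_*\mu$-almost every $y$.*

Problems 9.4 and 9.5 of [3] ask for which compact $K\subset\mathbb R$ the prevalent function has an open set of fibers, respectively one fiber, of Hausdorff dimension $\dim_HK$. If $\dim_HK=0$, the answers are "uncountable" (by Theorem A(a)) and "nonempty". In positive dimension the two problems have the same answer, given by the next theorem with $s=\dim K$.

**Theorem C.** *Let $0<s\le\infty$ and $K_s=\{x\in K:\dim(K,x)\ge s\}$. The following are equivalent.*

(i) *$K_s$ is uncountable.*

(ii) *For the prevalent $f$, we have $\dim f^{-1}(y)\ge s$ for all $y$ in some nonempty open set.*

(iii) *For the prevalent $f$, we have $\dim f^{-1}(y)\ge s$ for some $y$.*

Theorem B also gives the exact gauge behavior of graphs. We use the maximum norm $|\cdot|$ on $\mathbb R^d$ and the maximum metric on $K\times\mathbb R^d$.

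**Corollary D.** (a) *$K$ is not $\sigma$-finite for $\mathcal M$ if and only if the prevalent $f$ has a nonempty open set of fibers that are not $\sigma$-finite for $\mathcal M$.*

(b) *Let $\psi(r)=r^d\varphi(r)$. If $K$ is $\sigma$-finite for $\mathcal H^\varphi$, then $\mathcal H^\psi(\operatorname{graph}f)=0$ for every $f\in C(K,\mathbb R^d)$. Otherwise the prevalent graph is not $\sigma$-finite for $\mathcal H^\psi$.*

The proof in [3] relies on a theorem of Zindulka [15]: in a non-exploding space, some compact set of positive measure is nearly bi-Lipschitz equivalent to an ultrametric space. The second part of [3, Problem 9.3] asks whether this holds in every compact metric space. It does not.

**Proposition E.** *There is a compact metric space with a nonatomic probability measure in which no compact set of positive measure is bi-Hölder equivalent to an ultrametric space.*

### 1.3. Method

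For general gauges there may be no subsets of finite positive Hausdorff measure [6], so we work with submeasures instead of Frostman measures. Section 4 encodes non-$\sigma$-finiteness by a submeasure on a Cantor set. Section 5 approximates $\mu$ by mixtures of such submeasures and shows that random fibers retain a definite part of them at every scale.

The use of a random sum of step functions on rapidly refining partitions comes from [3]. Other borrowed ideas are credited where they occur.

## 2. Conventions and quoted results

A *$\delta$-packing* of $A$ is a finite family of pairs $(x_i,r_i)$ with $x_i\in A$, $0<r_i\le\delta$, and $\rho(x_i,x_j)>r_i+r_j$ for $i\ne j$. Let $\mathcal P^\varphi_\delta(A)$ be the supremum of $\sum\varphi(r_i)$ over all $\delta$-packings. Put
$$\mathcal P_0^\varphi(A)=\lim_{\delta\to0}\mathcal P^\varphi_\delta(A),\qquad \mathcal P^\varphi(A)=\inf\Big\{\sum_j\mathcal P_0^\varphi(A_j):A\subset\bigcup_jA_j\Big\}.$$
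Hausdorff measure is defined as usual, by sums $\sum\varphi(\operatorname{diam}E_i)$.

A set is *$\sigma$-finite* if it is a countable union of sets of finite outer measure. Such a set cannot contain uncountably many disjoint closed sets of positive measure. For $\varphi(r)=r^s$ and the dimension corresponding to $\mathcal M$,
$$\dim A>s\ \Longrightarrow\ A\text{ is not $\sigma$-finite}\ \Longrightarrow\ \dim A\ge s.\tag{1}$$

If $X$ is compact and not $\sigma$-finite, let $X^*$ be what remains after removing all $\sigma$-finite relatively open subsets of $X$. By the Lindelöf property, $X\setminus X^*$ is $\sigma$-finite. So $X^*$ is nonempty and compact, and none of its nonempty relatively open subsets is $\sigma$-finite. In particular, $X^*$ is perfect.

Prevalent sets are dense, and countable intersections of prevalent sets are prevalent. A set containing a translate of every compact set is not shy [3, Lemma 4.19]. We also use two quoted theorems.

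**Solecki's theorem** ([13]; see [3, Theorem 3.1]). *Let $\mathcal A\subset C(K,\mathbb R^d)$ be co-analytic. If there is a random element $W$ of $C(K,\mathbb R^d)$ such that, for each $g$, almost surely $g+W\in\mathcal A$, then $\mathcal A$ is prevalent.*

**Talagrand's inequality** ([14, Theorem 3.1.1], with $q=2$). *Let $\mathcal B$ be an event of positive probability in a finite product of finite probability spaces. Put*
$$h(\omega)=\min_{\omega',\omega''\in\mathcal B}\#\{i:\omega_i\notin\{\omega_i',\omega_i''\}\}.$$
*Then $\mathbb P(h\ge k)\le2^{-k}\,\mathbb P(\mathcal B)^{-2}$.*

## 3. Smooth occupation densities

We prove Theorem A(a) by a martingale argument in the spirit of Shmerkin and Suomala [11].

Let $\Xi_1,\Xi_2,\dots$ be independent and uniform on $[-1,1]^d$. The characteristic function of $\sum_{j>n}2^{-j}\Xi_j$ is
$$\prod_{j>n}\prod_{l=1}^d\frac{\sin(2^{-j}\xi_l)}{2^{-j}\xi_l},$$
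which decays faster than every power of $|\xi|$. So this sum has a $C^\infty$ density $q_n$, supported in $[-2^{-n},2^{-n}]^d$, and
$$q_{n-1}(t)=\mathbb E\,q_n(t-2^{-n}\Xi_n).\tag{2}$$
Write $\|\cdot\|_n$ for the norm of the Sobolev space $W^{n,2}(\mathbb R^d)$. Since $\mu$ is nonatomic, we can choose $\delta_n>0$ with
$$\|q_n\|_n^2\cdot(\mu\times\mu)\{(x,x'):\rho(x,x')\le\delta_n\}\le4^{-n}.$$

Take a finite continuous partition of unity $(\chi_i)$ on $K$ whose supports have diameter at most $\delta_n$. Take independent standard Gaussian vectors $\zeta_i$ in $\mathbb R^d$. For each $x$, the vector $\sum_i\chi_i(x)^{1/2}\zeta_i$ is standard Gaussian. Apply $2\Phi-1$ to each of its coordinates, where $\Phi$ is the normal distribution function.

This defines a random continuous map $S_n:K\to[-1,1]^d$. Each $S_n(x)$ is uniform on $[-1,1]^d$, and $S_n(x),S_n(x')$ are independent when $\rho(x,x')>\delta_n$. Take the maps $S_n$ independent of one another.

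Fix $g\in C(K,\mathbb R^d)$ and put
$$f_n=g+\sum_{j=1}^n2^{-j}S_j,\qquad f=\lim_n f_n,\qquad p_n=\int_Kq_n(\cdot-f_n(x))\,d\mu(x).$$
Condition on $S_1,\dots,S_{n-1}$. By (2), the $W^{n,2}$-valued variables
$$X_x=q_n(\cdot-f_n(x))-q_{n-1}(\cdot-f_{n-1}(x))$$
have mean zero and second moment at most $\|q_n\|_n^2$. Moreover, $X_x$ and $X_{x'}$ are independent when $\rho(x,x')>\delta_n$. Therefore
$$\mathbb E\|p_n-p_{n-1}\|_n^2=\iint\mathbb E\langle X_x,X_{x'}\rangle_n\,d\mu(x)\,d\mu(x')\le4^{-n}.$$

Thus almost surely $\sum_n\|p_n-p_{n-1}\|_n<\infty$, and $(p_n)$ converges in every $W^{k,2}$. The measures $p_n(y)\,dy$ converge weakly to $f_*\mu$. Hence $f_*\mu$ almost surely has a $C^\infty$ density.

The set of maps with this property is Borel. Indeed, it is defined by the finiteness of the lower semicontinuous functionals $f\mapsto\int(1+|\xi|)^{2k}|\widehat{f_*\mu}(\xi)|^2d\xi$, $k\ge1$. So it is prevalent. ∎

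## 4. Tests

A *submeasure* is a monotone, finitely subadditive function $\gamma:2^K\to[0,1]$ with $\gamma(\emptyset)=0$. It is *diffuse* if
$$\sup\{\gamma(A):\operatorname{diam}A\le\delta\}\to0\quad\text{as }\delta\to0.$$
By compactness, the outer measure of a nonatomic probability measure is diffuse. Put
$$b_n=2^{-n^3}\qquad(n\ge0).$$

**Definition.** A *test* $T=(C,\gamma,(\mathcal D_n)_{n\ge1})$ consists of:

* a compact totally disconnected set $C\subset K$, called the *carrier*;
* a diffuse submeasure $\gamma$ with $\gamma(C)=1$ and $\gamma(K\setminus C)=0$;
* finite families $\mathcal D_n$ of open subsets of $K$, each containing $\emptyset$ and closed under unions.

A set $N\subset K$ is *$T$-null* if for every $\varepsilon>0$ there are $D_n\in\mathcal D_n$ with
$$N\cap C\subset\bigcup_nD_n\qquad\text{and}\qquad\sum_n\frac{\gamma(D_n)}{b_n}<\varepsilon.$$

Because each $\mathcal D_n$ is finite and closed under unions, countable unions of $T$-null sets are $T$-null.

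**Proposition 1.** *Let $V\subset K$ be open and not $\sigma$-finite for $\mathcal M$. Then there is a test $T$ with carrier in $V$ such that every $\sigma$-finite subset of $K$ is $T$-null.*

Since $V$ is $\sigma$-compact, it contains a compact set $X$ that is not $\sigma$-finite. We fix $X$ and treat the two measures separately.

### 4.1. Proof for packing measure

We construct finite families $\mathcal G_n$ of open sets meeting $X^*$, with pairwise disjoint closures, together with masses $m(B)$ for $B\in\mathcal G_n$. Start with $\mathcal G_0=\{K\}$ and $m(K)=1$.

Given $\mathcal G_{n-1}$, take $0<\delta\le1/n$ smaller than half the distance between any two of its members. For each $B\in\mathcal G_{n-1}$ we have $\mathcal P_0^\varphi(X^*\cap B)=\infty$. So $X^*\cap B$ has a $\delta$-packing $(x_i,r_i)$ with
$$\Sigma_B:=\sum_i\varphi(r_i)\ge2^n/b_n.$$
These packings together form one $\delta$-packing.

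Choose open balls $B_i$ about the points $x_i$, of diameter at most $1/n$. Take them so small that each $\overline{B_i}$ lies in its parent $B$, and $\operatorname{dist}(B_i,B_j)>r_i+r_j$ for all distinct new balls. They form $\mathcal G_n$. Put
$$m(B_i)=m(B)\,\varphi(r_i)/\Sigma_B\ \le\ 2^{-n}b_n\,\varphi(r_i).\tag{3}$$

The set $C=\bigcap_n\bigcup_{B\in\mathcal G_n}\overline B$ is a compact totally disconnected subset of $X^*$. The masses define a probability measure on $C$, which is nonatomic by (3). Let $\gamma$ be its outer measure. Let $\mathcal D_n$ consist of all unions of members of $\mathcal G_n$. This defines a test $T$.

Suppose $\mathcal P_0^\varphi(N)<M<\infty$. Let $D_n$ be the union of those $B_i\in\mathcal G_n$ that meet $N$. Choosing a point of $N$ in each of them, with radius $r_i$, gives a $(1/n)$-packing of $N$. So (3) yields $\gamma(D_n)/b_n\le2^{-n}M$ for all large $n$. Each single set $D_n$ covers $N\cap C$, so $N$ is $T$-null. Every $\sigma$-finite set is a countable union of such sets $N$. ∎

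### 4.2. Proof for Hausdorff measure

The passage to a smaller gauge goes back to Besicovitch and Rogers [9]. The selection argument below is of the kind used by Sion and Sjerve [12] and Davies [5]. We give a full proof, since we also need a totally disconnected carrier.

In this subsection a *cover* of $A$ is a countable family of pairs $(E_i,r_i)$ with $A\subset\bigcup E_i$ and $\operatorname{diam}E_i<r_i$. Its *$w$-cost* is $\sum_iw(r_i)\varphi(r_i)$. The sets $E_i$ may be enlarged to be closed, or open, without changing the cost.

A *weight* is a continuous nondecreasing function $w:[0,\infty)\to(0,1]$. For a weight $w$, let $c_w(A)$ be the infimum of the $w$-costs of covers of $A\setminus R$, where $R$ ranges over all $\sigma$-finite sets. Also put
$$w^{[j]}(r)=w(r)\min\{1,(1+jr)/2\}.$$
This is a weight, it equals $w$ on $[1/j,\infty)$, and $w^{[j]}(0)=w(0)/2$.

**Lemma 2.** *If each point of $A$ lies in all but finitely many of the sets $A_j$, then $c_w(A)\le\liminf_jc_{w^{[j]}}(A_j)$.*

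*Proof.* Suppose $c_{w^{[j]}}(A_j)<a$ for infinitely many $j$, and consider only these $j$. Choose $\sigma$-finite sets $R_j$ and covers $(E_{j,i},r_{j,i})_{i\ge1}$ of $A_j\setminus R_j$, by nonempty compact sets, with $w^{[j]}$-cost less than $a$. Finite covers can be padded with singletons of small cost.

We have $\sum_i\varphi(r_{j,i})\le M:=2a/w(0)$. We may therefore arrange that
$$1+\operatorname{diam}K\ge r_{j,1}\ge r_{j,2}\ge\cdots.$$
Then $\varphi(r_{j,i})\le M/i$, so $s_i:=\sup_jr_{j,i}$ tends to $0$.

Pass to a subsequence of $j$ along which, for every $i$, we have $r_{j,i}\to r_i$ and $E_{j,i}\to E_i$ in the Hausdorff metric. Then $\operatorname{diam}E_i\le r_i$, and Fatou's lemma gives $\sum_iw(r_i)\varphi(r_i)\le a$. Given $\varepsilon>0$, choose $r_i'>r_i$ with $\sum_iw(r_i')\varphi(r_i')\le a+\varepsilon$. Choose open sets $G_i\supset E_i$ with $\operatorname{diam}G_i<r_i'$. Put
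$$B=A\setminus\Big(\bigcup_iG_i\cup\bigcup_jR_j\Big),\qquad B_J=B\cap\bigcap_{j\ge J}A_j.$$

Fix $I$ and $J$. For large $j$ in the subsequence, $E_{j,i}\subset G_i$ for all $i<I$, and hence $B_J\subset\bigcup_{i\ge I}E_{j,i}$. Thus $\mathcal H^\varphi_{s_I}(B_J)\le M$. Letting $I\to\infty$ gives $\mathcal H^\varphi(B_J)\le M$.

So $B=\bigcup_JB_J$ is $\sigma$-finite. The pairs $(G_i,r_i')$ therefore cover $A$ up to a $\sigma$-finite set, and $c_w(A)\le a+\varepsilon$. ∎

**The carrier.** For the constant weight $1$ we have $c_1(X)>0$. Otherwise there would be $\sigma$-finite sets $R_j$ and covers of $X\setminus R_j$ with costs tending to $0$. Their radii would tend to $0$ uniformly. Hence $\mathcal H^\varphi(X\setminus\bigcup R_j)=0$, and $X$ would be $\sigma$-finite.

Fix $0<a<c_1(X)$. Let $(x_n,I_n)_{n\ge1}$ list all pairs consisting of a point from a countable dense subset of $K$ and a nonempty rational open interval. Starting with $C_0=X$ and $w_0=1$, we construct compact sets $C_n$ and weights $w_n$ with $c_{w_n}(C_n)>a$.

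At step $n$, take pairwise disjoint nonempty open intervals $J_1,J_2,\ldots\subset I_n$ and put
$$A_j=\{x\in C_{n-1}:\rho(x,x_n)\notin J_j\}.$$
Each point of $C_{n-1}$ misses at most one $A_j$. By Lemma 2 we can take $C_n=A_j$ and $w_n=w_{n-1}^{[j]}$ for some $j\ge n$.

Let $C=\bigcap C_n$ and $w=\lim w_n$. The function $\rho(\cdot,x_n)$ on $C$ omits a subinterval of $I_n$. So any two points of $C$ are separated by a relatively clopen set. Also $w$ is nondecreasing and equals $w_n$ on $[1/n,\infty)$. Since $w\le w_n$ and $w_n(0)=2^{-n}$, we have $w(r)\to0$ as $r\to0$.

**The submeasure.** Every cover of $C$ has $w$-cost greater than $a$. To see this, make the cover open and pass to a finite subcover. For large $n$ it covers $C_n$, and its $w$-cost equals its $w_n$-cost. Define
$$\gamma(A)=\min\Big\{1,\ a^{-1}\inf\{w\text{-cost of a cover of }A\cap C\}\Big\}.$$
This is a submeasure with $\gamma(C)=1$ and $\gamma(K\setminus C)=0$. It is diffuse, since $\gamma(A)\le\varphi(2\delta)/a$ when $\operatorname{diam}A\le\delta$.

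**The families $\mathcal D_n$.** Choose $t_1>t_2>\cdots\to0$ with $w(2t_n)\le2^{-n}b_n$. Choose $0<\varepsilon_n\le t_n/2$ such that
$$\varphi(r+2\varepsilon_n)\le2\varphi(r)\qquad\text{for }r\in[t_{n+1},t_n].$$
Let $\mathcal U_n$ be a finite family of open sets of diameter at most $\varepsilon_n$ with union $K$. Let $\mathcal D_n$ consist of all unions of its members. This defines a test $T$.

Suppose $\mathcal H^\varphi(N)<M<\infty$, and let $n_0\ge1$. By continuity of $\varphi$, there is a cover $(E_i,r_i)$ of $N$ with $r_i\le t_{n_0}$ and $\sum\varphi(r_i)<M$. Let $D_n$ be the union of the members of $\mathcal U_n$ that meet some $E_i$ with $t_{n+1}<r_i\le t_n$. Then $N\subset\bigcup D_n$, and $D_n=\emptyset$ for $n<n_0$.

The set $D_n$ is covered by the closed $\varepsilon_n$-neighborhoods of these $E_i$, which have diameters less than $r_i+2\varepsilon_n\le2t_n$. Hence $\gamma(D_n)\le2^{-n}b_n\cdot2M/a$, and
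$$\sum_n\gamma(D_n)/b_n\le2^{2-n_0}M/a.$$
Since $n_0$ is arbitrary, $N$ is $T$-null. So is every $\sigma$-finite set. This proves Proposition 1. ∎

## 5. The random construction

**Proposition 3.** *Let $\mathcal T$ be a family of tests. Suppose every open set of positive $\mu$-measure contains the carrier of a test in $\mathcal T$. Then for the prevalent $f$ and every $y\in U_f$, there is $T\in\mathcal T$ such that $f^{-1}(y)$ is not $T$-null.*

We first show that a random part of a set keeps a fixed fraction of its submeasure. The use of Talagrand's inequality for subadditive functions is known; see Schechtman [10].

**Lemma 4.** *Let $\gamma$ be a submeasure. Let $A$ be covered by a finite family $\Pi$ of disjoint sets, each of submeasure at most $\eta$, where $\eta>0$. Let $c:A\to\mathbb Z/\ell\mathbb Z$ be any map. For $\omega$ uniform in $(\mathbb Z/\ell\mathbb Z)^\Pi$, put*
$$A_\omega=\bigcup_{P\in\Pi}\{x\in A\cap P:c(x)=\omega_P\}.$$
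*If $k$ is a positive integer and $\gamma(A)\ge2\ell k\eta$, then*
$$\mathbb P\Big(\gamma(A_\omega)<\frac{\gamma(A)}{4\ell}\Big)\le(\ell\,2^{-k})^{1/2}.$$

*Proof.* Call the event $\mathcal B$, and suppose $\mathbb P(\mathcal B)^2>\ell2^{-k}$. Talagrand's inequality gives $\mathbb P(h\ge k)<1/\ell$. So there is an $\omega$ with $h(\omega+j)<k$ for all $j\in\mathbb Z/\ell\mathbb Z$, where $j$ is added to every coordinate.

Each $A_{\omega+j}$ is then covered by two sets $A_{\omega'},A_{\omega''}$ with $\omega',\omega''\in\mathcal B$, together with fewer than $k$ members of $\Pi$. Thus
$$\gamma(A_{\omega+j})<\frac{\gamma(A)}{2\ell}+k\eta\le\frac{\gamma(A)}\ell.$$
But the $\ell$ sets $A_{\omega+j}$ cover $A$, which contradicts subadditivity. ∎

**Lemma 5.** *Let $\nu$ be a nonatomic probability measure on $K$ with totally disconnected support $Z$. Suppose every open set meeting $Z$ contains the carrier of a test in $\mathcal T$. Then for the prevalent $f$ and every $y\in\mathbb R^d$ satisfying*
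$$\limsup_{k\to\infty}\,2^{kd}\,\nu\{x:|f(x)-y|<2^{-k}\}>0,\tag{4}$$
*there is $T\in\mathcal T$ such that $f^{-1}(y)$ is not $T$-null.*

*Proof.* **Step 1: approximating $\nu$.** For each $m\ge1$, partition $Z$ into finitely many nonempty Borel sets $Z_{m,j}$ of diameter at most $1/m$. For each of them choose a test in $\mathcal T$ whose carrier $C_{m,j}$ lies in the ball of radius $1/m$ about some point of $Z_{m,j}$. Let $\gamma_{m,j}$ be its submeasure, and put
$$\lambda_m=\sum_j\nu(Z_{m,j})\,\gamma_{m,j}.$$
Each $\lambda_m$ is a diffuse submeasure. Every point of $C_{m,j}$ is within $2/m$ of every point of $Z_{m,j}$, which has two consequences.

First, for open $G$ we have $\lambda_m(G)\ge\nu\{x:\operatorname{dist}(x,K\setminus G)>2/m\}$. Hence
$$\liminf_m\lambda_m(G)\ge\nu(G).\tag{5}$$

Second, $\lambda_m(E)\le\nu\{x:\operatorname{dist}(x,E)\le2/m\}$ for all $E$. Using the diffuseness of $\nu$ for large $m$, and that of $\lambda_m$ for the finitely many other $m$, we obtain
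$$\sup_m\ \sup\{\lambda_m(E):\operatorname{diam}E\le\delta\}\to0\quad\text{as }\delta\to0.\tag{6}$$

List the chosen tests as $T_i=(C_i,\gamma_i,(\mathcal D^i_n)_n)$, $i\ge1$. The set $Y=Z\cup\bigcup_iC_i$ is compact, since each neighborhood of $Z$ contains all but finitely many $C_i$. It is a countable union of closed zero-dimensional sets, so it is zero-dimensional by the sum theorem of dimension theory. Thus $Y$ has finite partitions into compact sets of arbitrarily small diameter. All $\gamma_i$ and $\lambda_m$ vanish on $K\setminus Y$.

**Step 2: the random map.** Let $\ell_n=3^d4^{nd}$. Fix a map $v_n:\mathbb Z/\ell_n\mathbb Z\to\{-3,0,3\}^d$ that takes each nonzero value exactly once. It is onto.

Let $\mathcal E_n$ be the family of all sets $K\setminus(D_1\cup\dots\cup D_{n-1})$, where $D_j\in\mathcal D_j^i$ for a common index $i\le n$. This family is finite and contains $K$. Choose a positive integer $k_n$ with
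$$2n\,(2n2^n)^d\,|\mathcal E_n|\,(\ell_n2^{-k_n})^{1/2}\le2^{-n}.\tag{7}$$
By (6), there is a finite partition $\Pi_n$ of $Y$ into compact sets such that
$$\gamma(P)\le\frac{b_{n-1}}{2\ell_nk_n}\quad\text{for all }P\in\Pi_n,\ \gamma\in\{\gamma_1,\dots,\gamma_n\}\cup\{\lambda_m:m\ge1\}.\tag{8}$$

For each $n$, choose continuous functions $\chi_{n,P}:K\to[0,1]$, $P\in\Pi_n$, with disjoint supports and with $\chi_{n,P}=1$ on $P$. Take independent uniform variables $\omega_{n,P}\in\mathbb Z/\ell_n\mathbb Z$, and set
$$W_n=2^{-n}\sum_{P\in\Pi_n}v_n(\omega_{n,P})\chi_{n,P},\qquad W=\sum_{n\ge1}W_n.$$
The series converges uniformly, and $\mathbb P(W_n(x)\ne0)\le4^{-nd}$ for each $x$.

**Step 3: two almost sure events.** Now fix $g\in C(K,\mathbb R^d)$. Put $f=g+W$ and $f_n=g+W_1+\dots+W_n$. Since $\mathbb E\,\nu\{f\ne f_k\}\le4^{-kd}$, the series $\sum_k2^{kd}\nu\{f\ne f_k\}$ has finite mean. So almost surely
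$$2^{kd}\,\nu\{f\ne f_k\}\to0.\tag{9}$$

Let $z_n(y)=2^{-n}\lfloor2^ny\rfloor$, taken coordinatewise, and define the open sets
$$A_n(y)=\{x\in K:|f_n(x)-z_n(y)|<2^{1-n}\}.$$
They contain $\{|f_n-y|<2^{-n}\}$.

For fixed $k$, only finitely many different sets $A_k(y)$ occur as $y$ and the random outcome vary. By (5), there is a nonrandom index $m(k)$, depending on $g$, such that always
$$\lambda_{m(k)}(A_k(y))\ge\tfrac12\nu(A_k(y)).\tag{10}$$
Let $\Gamma_n=\{\gamma_1,\dots,\gamma_n,\lambda_{m(1)},\dots,\lambda_{m(n)}\}$.

We claim that almost surely, for all large $n$, the following holds for all $y\in[-n,n)^d$, $\gamma\in\Gamma_n$ and $E\in\mathcal E_n$:
$$\gamma(A_{n-1}(y)\cap E)\ge b_{n-1}\quad\Longrightarrow\quad\gamma(A_n(y)\cap E)\ge2b_n.\tag{11}$$

Condition on the variables of the first $n-1$ stages. Fix $y,\gamma,E$ satisfying the hypothesis of (11), and let $A=A_{n-1}(y)\cap E\cap Y$. Then $\gamma(A)\ge b_{n-1}$.

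Since $|z_n(y)-z_{n-1}(y)|\le2^{-n}$, for $x\in A$ we have
$$2^n\big(f_{n-1}(x)-z_n(y)\big)\in(-5,5)^d.$$
Adding a suitable vector from $\{-3,0,3\}^d$ moves this point into $(-2,2)^d$. Choose $c(x)$ such that $v_n(c(x))$ is such a vector. In the notation of Lemma 4, with $\omega=(\omega_{n,P})_P$, we then have $A_\omega\subset A_n(y)\cap E$.

For large $n$ we have $b_{n-1}/(4\ell_n)\ge2b_n$. So, by (8) and Lemma 4, the conclusion of (11) fails with conditional probability at most $(\ell_n2^{-k_n})^{1/2}$.

Statement (11) depends on $y$ only through $z_n(y)$, which takes $(2n2^n)^d$ values. The claim now follows from (7) and the Borel–Cantelli lemma.

**Step 4: the fibers.** Fix an outcome for which (9) and the claim hold. Let $y$ satisfy (4), and write $A_n=A_n(y)$. We have
$$\nu(A_k)\ge\nu\{|f-y|<2^{-k}\}-\nu\{f\ne f_k\}.$$
By (4) and (9), $\nu(A_k)\ge2b_k$ for infinitely many $k$. Fix such a $k$, so large that (11) applies to $y$ for all $n>k$.

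By (10), $\lambda_{m(k)}(A_k)\ge b_k$. Applying (11) repeatedly with $E=K$ gives $\lambda_{m(k)}(A_n)\ge2b_n$ for all $n>k$.

Now $\lambda_{m(k)}$ is a convex combination of finitely many $\gamma_i$. Choose $n_0>k$ larger than all their indices. Then for some $i\le n_0$,
$$\gamma_i(A_{n_0})\ge2b_{n_0}.$$

Suppose that $f^{-1}(y)$ is $T_i$-null. Choose $D_n\in\mathcal D_n^i$ with
$$f^{-1}(y)\cap C_i\subset\bigcup_nD_n,\qquad\sum_n\gamma_i(D_n)/b_n<b_{n_0}.$$
In particular, $\sum_n\gamma_i(D_n)<b_{n_0}$, and $\gamma_i(D_n)<b_n$ for all $n$. Put $E_n=K\setminus(D_1\cup\dots\cup D_n)$. We show by induction that
$$\gamma_i(A_n\cap E_n)\ge b_n\qquad(n\ge n_0).$$
For $n=n_0$ this follows from subadditivity. For $n>n_0$ we have $E_{n-1}\in\mathcal E_n$ and $\gamma_i\in\Gamma_n$. So (11) and the induction hypothesis give
$$\gamma_i(A_n\cap E_n)\ge\gamma_i(A_n\cap E_{n-1})-\gamma_i(D_n)\ge2b_n-b_n.$$

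We can therefore pick $x_n\in A_n\cap E_n\cap C_i$ for each $n\ge n_0$. Let $x$ be a subsequential limit. The sets $E_n$ are closed and decreasing, so $x\in C_i\setminus\bigcup D_n$. Since $f_n\to f$ uniformly and $f_n(x_n)\to y$, we have $f(x)=y$. This contradicts the choice of the $D_n$. Hence $f^{-1}(y)$ is not $T_i$-null.

**Step 5: measurability.** For open $D$, the condition $y\notin f(C_i\setminus D)$ is open in $(f,y)$. So the pairs $(f,y)$ for which $f^{-1}(y)$ is $T_i$-null form a $G_\delta$ set. Condition (4) is Borel, because $\nu\{|f-y|<2^{-k}\}$ is lower semicontinuous in $(f,y)$.

Let $\mathcal S$ be the set of $f$ for which some $y$ satisfies (4) and has a fiber that is $T_i$-null for every $i$. It is a projection of a Borel set, hence analytic. The random map $W$ does not depend on $g$, and Steps 3 and 4 show that $g+W\notin\mathcal S$ almost surely for each $g$. By Solecki's theorem, the complement of $\mathcal S$ is prevalent. ∎

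*Proof of Proposition 3.* Take a countable base of balls with $\mu$-null boundaries. Removing these boundaries leaves a zero-dimensional set of full measure. By inner regularity, there are compact totally disconnected sets $Z_k$ with $\mu(Z_k)>0$ and $\mu(K\setminus Z_k)\le2^{-k}$.

Let $\nu_k$ be the normalized restriction of $\mu$ to $Z_k$, and let
$$\mu'=\mu+\sum_kk\,\mu|_{K\setminus Z_k}.$$
The measure $\mu'$ is finite and nonatomic. For the prevalent $f$, the conclusion of Theorem A(a) holds for $\mu$ and $\mu'$, and that of Lemma 5 holds for every $\nu_k$.

Fix such an $f$, and let $M$ bound the density of $f_*\mu'$. Then $f_*(\mu|_{Z_k})$ has density at least $p_f-M/k$ almost everywhere. Given $y\in U_f$, choose $k$ with $M/k<p_f(y)$. By continuity of $p_f$, condition (4) holds for $\nu_k$ at $y$. The conclusion follows from Lemma 5. ∎

## 6. Proofs of the main results

The converse statements use the following observation, as in [3, Section 4.5]. Let $V$ be open with $\mu(V)>0$, and choose a compact $L\subset V$ with $\mu(L)>0$. The set
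$$\mathcal O_V=\{f:f(L)\cap f(K\setminus V)=\emptyset\}$$
is nonempty and open. For $f\in\mathcal O_V$, the set $f(L)$ has positive occupation measure, and all fibers over it lie in $V$.

### Proof of Theorem B

(i)⇒(ii). Let $\mathcal T$ be the family of all tests for which every $\sigma$-finite set is null. By Proposition 1, it satisfies the hypothesis of Proposition 3, which gives (ii).

(ii)⇒(iii). This is immediate.

(iii)⇒(i). Suppose $V$ is open and $\sigma$-finite, with $\mu(V)>0$. Prevalent sets are dense, so some $f\in\mathcal O_V$ has both the property in (iii) and an absolutely continuous occupation measure. Then uncountably many fibers over $f(L)$ have positive $\mathcal M$-measure. They are disjoint closed subsets of $V$, which is impossible. ∎

### Proof of Theorem A

Part (a) was proved in Section 3.

For (b), note that fibers over $U_f$ are nonempty, because $f(K)$ is closed and carries $f_*\mu$. This settles the case $\Delta(\mu)=0$. Otherwise, apply Theorem B and (1) with $\varphi(r)=r^s$, for all rational $s\in(0,\Delta(\mu))$.

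For optimality, let $s>\Delta(\mu)$. Choose an open $V$ with $\mu(V)>0$ and $\dim V<s$. Then $\mathcal O_V$ is the required open set.

For (c), the inequality $\le$ is trivial. The function $x\mapsto\dim(K,x)$ is upper semicontinuous, hence Borel. Let $B$ belong to a countable open base of $K$, and let $s>0$ be rational. Let $\mu_{B,s}$ be the restriction of $\mu$ to $\{x\in B:\dim(K,x)>s\}$, and suppose it is nonzero.

Take $\varphi(r)=r^s$. Let $\mathcal T$ consist of the tests with carrier in $B$ for which every $\sigma$-finite set is null. If $V$ is open and $\mu_{B,s}(V)>0$, then $\dim(V\cap B)>s$. By (1) and Proposition 1, $V\cap B$ contains the carrier of a test in $\mathcal T$.

Apply Proposition 3 to $\mu_{B,s}$. Whether a set is $T$-null depends only on its intersection with the carrier. So, for the prevalent $f$ and $\mu_{B,s}$-almost every $x$, the set $f^{-1}(f(x))\cap B$ is not $\sigma$-finite, and hence has dimension at least $s$. Combining the countably many pairs $(B,s)$ proves (c). ∎

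### Proof of Theorem C

(i)⇒(ii). The set $K_s$ is closed and uncountable, so it carries a nonatomic probability measure $\mu$. Every open set of positive $\mu$-measure meets $K_s$, so $\Delta(\mu)\ge s$. Apply Theorem A(b).

(ii)⇒(iii). This is immediate.

(iii)⇒(i). Suppose $K_s=\{x_1,x_2,\dots\}$ is countable, possibly finite or empty. We show that
$$\mathcal A=\{f:\dim f^{-1}(y)<s\text{ for all }y\}$$
contains a translate of every compact set $\mathcal K\subset C(K,\mathbb R^d)$. Then $\mathcal A$ is not shy, and (iii) fails.

Write $f^1$ for the first coordinate of $f$. We define continuous functions $g_j\ge0$ recursively. The functions $f^1+g_1+\dots+g_{j-1}$, $f\in\mathcal K$, are equicontinuous. So they have a common continuous modulus of continuity $\theta_j$ with $\theta_j(0)=0$. Put
$$g_j(x)=\min\{2^{-j},\ \theta_j(t)+t\},\qquad\text{where }t=\operatorname{dist}(x,\{x_1,\dots,x_j\}).$$
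Let $g=\sum_jg_j$.

For $i\ge j$, the function $g_i$ is nonnegative and vanishes at $x_j$. Hence, for $f\in\mathcal K$ and $x$ sufficiently close to $x_j$,
$$(f^1+g)(x)-(f^1+g)(x_j)\ge g_j(x)-\theta_j(\rho(x,x_j))=\rho(x,x_j).$$
So each $x_j$ is isolated in its fiber under $\tilde f=f+(g,0,\dots,0)$.

Let $F$ be a fiber of $\tilde f$. Every $x\in F$ has a neighborhood in $F$ of dimension less than $s$. This holds by isolation if $x\in K_s$, and by the definition of $K_s$ otherwise. Finitely many such neighborhoods cover $F$, so $\dim F<s$. Thus $\tilde f\in\mathcal A$. ∎

**Example.** Let $Z\subset\mathbb R$ be a Cantor set of dimension $0$, and let $(z_n)$ be a dense sequence in $Z$. Form $K$ by adding to $Z$, for each $n$, a compact set of dimension $1-1/n$ inside $[z_n-1/n,z_n+1/n]$. Every measure on $K$ has dimension less than $1$, so the bound of [3] is always less than $1$. But $K_1=Z$, so the prevalent map has an open set of fibers of dimension exactly $1$.

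### Proof of Corollary D

(a) If $K$ is not $\sigma$-finite, apply Theorem B to a nonatomic probability measure on the perfect set $K^*$. If $K$ is $\sigma$-finite, every continuous map has only countably many fibers of positive measure.

(b) Let $N\subset K$ satisfy $\mathcal H^\varphi(N)<M<\infty$, and let $\theta$ be the modulus of continuity of $f$. Cover $N$ by sets $E_i$ with $\operatorname{diam}E_i<r_i\le\delta$ and $\sum\varphi(r_i)<M$. The graph over $E_i$ is covered by at most $(1+\theta(\delta)/r_i)^d$ sets of diameter at most $r_i$. So
$$\mathcal H^\psi_\delta(\operatorname{graph}f|_N)\le M(\delta+\theta(\delta))^d\to0\quad\text{as }\delta\to0.$$
This proves the first assertion.

For the second we use the classical slicing argument. Let $E\subset K\times\mathbb R^d$ satisfy $\mathcal H^\psi(E)<M<\infty$. For each $n$, cover $E$ by sets of diameters $r_{n,i}\le1/n$ with $\sum_i\psi(r_{n,i})<M$. Their projections to $\mathbb R^d$ lie in closed cubes $Q_{n,i}$ of side $r_{n,i}$.

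The function $u_n=\sum_i\varphi(r_{n,i})\mathbf 1_{Q_{n,i}}$ has integral at most $M$. By Fatou's lemma,
$$\mathcal H^\varphi\{x:(x,y)\in E\}\le\liminf_nu_n(y)<\infty$$
for Lebesgue-almost every $y$. So if a graph is $\sigma$-finite for $\mathcal H^\psi$, then almost all fibers are $\sigma$-finite for $\mathcal H^\varphi$. Now apply (a). ∎

## 7. Proof of Proposition E

Put $\varepsilon_1=1/2$, $n_k=\varepsilon_k^{-2k}$ and $\varepsilon_{k+1}=\varepsilon_k/n_k$. Let $H$ denote Hamming distance, and define
$$K=\prod_{k\ge1}\{0,1\}^{n_k},\qquad\rho(x,x')=\sup_k\ \varepsilon_k\frac{H(x_k,x_k')}{n_k}.$$
Let $\mu$ be the product of the uniform measures.

Suppose a compact set $C$ with $\mu(C)>0$ admits a bijection onto an ultrametric space that is Hölder in both directions. By the ultrametric inequality, there are $c,\alpha>0$ such that the endpoints of any finite chain in $C$ with steps at most $\delta$ are at distance at most $c\delta^\alpha$.

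Consider the cylinders determined by the first $k-1$ coordinates. The union of those meeting $C$ decreases to $C$ as $k\to\infty$. So for all large $k$, the set $C$ has relative measure greater than $1/2$ in one of them. Write $n=n_k$, and let $S\subset\{0,1\}^n$ be the set of $k$th coordinates of the points of $C$ in this cylinder. Then $S$ has uniform measure greater than $1/2$.

Join two points of $S$ if their Hamming distance is at most $5\sqrt n$. We claim that some component has Hamming diameter greater than $n/4$.

If not, Chebyshev's inequality shows that each component has measure at most $4/n<1/8$. The components can then be grouped into two sets $S_1,S_2$, each of measure at least $1/8$, at distance greater than $5\sqrt n$. The function $u=H(\cdot,S_1)$ is $1$-Lipschitz, so the Efron–Stein inequality gives $\operatorname{Var}u\le n/4$. On the other hand, for independent uniform points $\xi,\xi'$ of the cube,
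$$\operatorname{Var}u=\tfrac12\mathbb E\big(u(\xi)-u(\xi')\big)^2\ge\frac{25n}{64}>\frac n4.$$
This contradiction proves the claim.

Lift a chain joining two such distant points to points of $C$ in the cylinder. Its steps are at most $\max\{5\varepsilon_k/\sqrt{n_k},\,\varepsilon_{k+1}\}=5\varepsilon_k^{k+1}$, and its endpoints are more than $\varepsilon_k/4$ apart. Thus $\varepsilon_k/4\le c(5\varepsilon_k^{k+1})^\alpha$ for all large $k$, which is false. ∎
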